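\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\scg}{\mathrm{scg}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Modular surfaces in positive characteristic]{On the irrationality of Hilbert and Picard modular surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $X$ be the reduction modulo $p$ of a Hilbert modular surface ($p$ unramified) or a Picard modular surface ($p$ inert) of level prime to $p$. We prove that the degree of irrationality and the separable covering gonality of $X$ are at least a constant times its volume. This is the optimal order of growth in the level. When $p$ is inert, the constant depends only on $p$. The proof rests on a theorem of Reider's type for the canonical system itself, valid for finite subschemes of length up to a constant times the volume.
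\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an algebraic surface over an algebraically closed field $k$. Its \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X\dashrightarrow\PP^2$, separable or not. Its \emph{separable covering gonality} $\scg(X)$ is the least integer $d$ for which there are a smooth projective curve $B$, an integral surface $\cC\subset X\times B$ which is dominant and generically \'etale over $X$, and a dominant rational map $\cC\dashrightarrow\PP^1\times B$ over $B$ of degree $d$. The graph of a pencil of lines, pulled back from $\PP^2$, shows that $\scg(X)\le\irr(X)$. Both invariants generalize the gonality of a curve.

The gonality of modular curves has been much studied. Ogg (\cite{Ogg}) bounded the degree of a function from below by counting supersingular points. Abramovich (\cite{Ab}) used the spectrum of the Laplacian to prove that the gonality over $\C$ grows linearly with the index. Such bounds do not pass to characteristic $p$, because gonality may drop under reduction, and Poonen (\cite{Po}) showed by other means that it still tends to infinity there.

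In higher dimension, Brunebarbe (\cite{Br}) proved that the gonality of all curves on a complex Shimura variety tends to infinity in its principal congruence covers. The methods are those of Hodge theory. We know of no corresponding result for modular surfaces in characteristic $p$. The purpose of this note is to determine the order of growth for them. For the surfaces named in the abstract we prove that
$$
\irr(X)\ \ge\ \scg(X)\ \ge\ c\cdot\vol(X),
$$
where $c>0$ does not depend on the level. For a Hilbert modular surface at an inert prime one may take $c=1/(729p^4)$, whatever the real quadratic field.

The usual approach to lower bounds (see \cite{BDELU}) starts from the fact that a fibre of a map to a ruled surface fails to impose independent conditions on the canonical system $|K_X|$. The difficulty is that theorems such as Reider's (\cite{Re}) separate points by adjoint systems $|K_X+L|$ with $L$ positive, and say nothing when $L=0$.

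In the first section we show how to overcome this when $X$ carries a big divisor $S$ and a combination of trace operators which removes the poles along $S$ of every form in $H^0(X,\omega_X(S))$. A failure of $|K_X|$ to separate $d$ points then becomes a failure of $|K_X+S|$ to separate a scheme of length $O(d)$.

In section 2 we construct such operators on modular surfaces, with $S$ the divisor of the Hasse invariant. We also show that curves of small degree on these surfaces do not move. The last section contains the main results, Theorems 9 and 10.

The idea of comparing a function with its Frobenius transform at many rational points is classical (see \cite{Bo}), and the use of supersingular points is Ogg's. Our substitute for the Kodaira vanishing theorem is the Frobenius trace argument of Musta\c t\u a and Schwede (\cite{MuSc}). For the geometry of $S$ we rely on Bachmat and Goren (\cite{BaGo}), Vollaard (\cite{Vo}) and de Shalit and Goren (\cite{dSG1}, \cite{dSG2}).

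{\bfseries Notations.} From now on $k$ has characteristic $p>0$. A curve on a surface is irreducible and reduced, and $\equiv$ denotes numerical equivalence. A line bundle $L$ \emph{separates} a finite subscheme $Z$ if $H^0(X,L)\to H^0(Z,L|_Z)$ is onto.

For a proper, dominant and generically finite morphism $f:X'\to X$ of smooth surfaces, $\Tr_f:f_*\omega_{X'}\to\omega_X$ is the trace of duality theory (\cite{Ha}). Over the locus where $f$ is finite it is also flat, we have $f_*\omega_{X'}=\mathcal Hom(f_*\cO_{X'},\omega_X)$, and $\Tr_f$ is evaluation at $1$. In particular $\Tr_f$ is surjective there, even if $f$ is inseparable.

\section{Separation of points by canonical forms}

Throughout this section, $X$ is a smooth projective surface over $k$ and $S$ is a reduced nef divisor on $X$ with $S^2>0$. We assume that
$$
K_X+\Delta\equiv\kappa S,
$$
where $\kappa>0$ and $\Delta$ is an effective divisor disjoint from $S$. We put $U=X\setminus\Delta$ and $\omega=\omega_X$, and we call $S\cdot D$ the \emph{degree} of a divisor $D$. Since $S\subset U$, the degree is also defined for divisors on $U$.

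We begin with the adjoint system.

\begin{proposition}
Let $Z\subset X$ be a finite local complete intersection of length $\ell$. Suppose that $S^2\ge18\ell$ and that every curve meeting $Z$ has degree at least $18(\kappa+1)\ell$. Then $\omega(S)$ separates $Z$.
\end{proposition}

\emph{Proof:} Let $I$ be the ideal of $Z$, let $\pi:X'\to X$ be its blow-up and write $I\cO_{X'}=\cO(-E)$. We first prove that $\pi^*S-3E$ is nef.

This may be checked on the smooth surface obtained by successively blowing up the base points of $I$, including the infinitely near ones. There $E=\sum\nu_iE_i$, where the $E_i$ are the total transforms of the exceptional curves and $\nu_i\ge1$. As $I$ is locally generated by two elements, its multiplicity equals its colength, so $\sum\nu_i^2=\ell$.

Only the strict transform of a curve $D$ meeting $Z$ could violate nefness. Let $m_i$ be the multiplicities of $D$ at the base points, put $s=S\cdot D$ and $e=\sum\nu_im_i\ge1$, and suppose that $s<3e$. The curve $D$ is not in $\Delta$, because $s>0$. Hence $K_X\cdot D\le\kappa s$. The Hodge index theorem gives $D^2\le s^2/S^2$, and the genus formula gives $\sum m_i(m_i-1)\le D^2+K_X\cdot D+2$. Since $\sum m_i\le e$, the Cauchy--Schwarz inequality yields
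$$
e^2\le\ell\sum m_i^2\le\ell\Big(\frac{s^2}{S^2}+\kappa s+2+e\Big)<\frac{e^2}{2}+3(\kappa+1)\ell e.
$$
Thus $s<3e<18(\kappa+1)\ell$, contrary to the hypothesis.

The curves of degree $0$ are finite in number, have a negative definite intersection matrix and do not meet $Z$. Choose an effective divisor $R$ supported on them which has negative intersection with each of them ($R=0$ if there are none). By Kodaira's lemma and Nakai's criterion, $S-\varepsilon R$ is ample for all small $\varepsilon>0$. For a large power $Q_0$ of $p$, consider
$$
\pi^*\Big(S-\frac{R}{Q_0}\Big)-2E=\frac23(\pi^*S-3E)+\frac13\pi^*\Big(S-\frac{3R}{Q_0}\Big).
$$
The first summand is nef and $\pi$-ample, and the second is the pull-back of an ample class. So the sum is ample on $X'$. Let $t$ be a large power of $p$ and $Q=tQ_0$. Then $\pi_*\cO(-2QE)=I^{2Q}$, and Serre vanishing on $X'$ together with the Leray sequence gives
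$$
H^1(X,\omega(QS-tR)\otimes I^{2Q})=0.
$$
As $R$ does not meet $Z$, every section of $\omega(QS)$ modulo $I^{2Q}$ lifts to $X$.

Finally, the trace of the $Q$-th power Frobenius $\mathrm{Fr}$ is a surjection of sheaves $\mathrm{Fr}_*(\omega(QS))\to\omega(S)$. It maps $I^{[Q]}\omega(QS)$ into $I\omega(S)$, where $I^{[Q]}$ is generated by the $Q$-th powers of the elements of $I$. We have $I^{2Q}\subset I^{[Q]}$, since $I$ has two local generators. Hence the traces of global sections of $\omega(QS)$ take all possible values on $Z$. \qed

\medskip
Call an endomorphism $\psi$ of $U$ \emph{admissible} if it is finite and $\psi^{-1}(S)=S$ as sets. It then induces a finite endomorphism $\psi_S$ of $S$. Let $\Res:\omega(S)\to\omega_S$ be the residue map, whose kernel is $\omega$.

\begin{lemma}
Let $\psi$ be admissible. Then $\Tr_\psi$, acting on rational $2$-forms, preserves $H^0(X,\omega(S))$, and $\Res\circ\Tr_\psi=\Tr_{\psi_S}\circ\Res$. On $H^0(S,\omega_S)$, the operator $\Tr_{\psi_S}$ is dual to the action of $\psi_S^*$ on $H^1(S,\cO_S)$.
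\end{lemma}

\emph{Proof:} Pull-back of functions maps the sequence
$$
0\to\cO_U(-S)\to\cO_U\to\cO_S\to0
$$
to its direct image under $\psi$. Applying $R\mathcal Hom(-,\omega)$ and duality for finite morphisms, we find that $\Tr_\psi$ preserves $\omega(S)$ on $U$ and is compatible with residues. The last assertion is the functoriality of Serre duality on $S$.

It remains to check that no poles appear along $\Delta$. After blowing up points above $\Delta$, the map $\psi$ extends to a morphism $\tilde\psi:\tilde X\to X$. Since $\psi$ is finite, $\tilde\psi^{-1}(U)=U$, and so $\tilde\psi^{-1}(S)=S$. A form which is regular on $X\setminus S$ is regular on $\tilde X\setminus S$, and its trace is therefore regular on $X\setminus S$. \qed

\medskip
We define a \emph{regularizing operator} to be a sum $\Theta=\sum_{j=0}^u\pm\Tr_{\psi_j}$, with the $\psi_j$ admissible, such that
$$
\Theta\big(H^0(X,\omega(S))\big)\subset H^0(X,\omega)
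\qquad\text{and}\qquad
\deg\psi_0>\sum_{j\ge1}\deg\psi_j .
$$
Its \emph{size} is $b=\sum_{j\ge0}\deg\psi_j$.

\begin{theorem}
Suppose that $X$ has a regularizing operator of size $b$. Let $Z\subset U\setminus S$ be a finite subscheme of length $d\le S^2/(18b)$ which $\omega$ does not separate. Then one of the sets $\psi_j^{-1}(Z)$ meets a curve of degree less than $18(\kappa+1)bd$.
\end{theorem}

\emph{Proof:} We first make a general observation. A nonzero linear form $\delta$ on the sections of $\omega$ over a finite subscheme factors through a smallest subscheme $Z(\delta)$, defined by the ideal of functions $a$ with $\delta(a\,\cdot)=0$. The map $a\mapsto\delta(a\,\cdot)$ from $\cO_{Z(\delta)}$ to the dual of $\omega|_{Z(\delta)}$ is injective, hence bijective. So $Z(\delta)$ is Gorenstein. Having codimension two in a smooth variety, it is a local complete intersection.

By hypothesis there is a nonzero linear form $\delta$ on $\omega|_Z$ which kills $H^0(X,\omega)$. Shrinking $Z$ and $d$, we may assume that $Z=Z(\delta)$. Then $\delta_j=\delta\circ\Tr_{\psi_j}$ is a linear form on $\omega|_{Z_j}$, where $Z_j=\psi_j^{-1}(Z)\subset U\setminus S$ is the scheme-theoretic preimage, of length $d\deg\psi_j$.

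We have $Z(\delta_j)=Z_j$. Indeed, let $0\ne a\in\cO_{Z_j}$. Since $\psi_{j*}\cO_U$ is locally free and $\psi_{j*}\omega=\mathcal Hom(\psi_{j*}\cO_U,\omega)$, there is a local form $\eta$ such that $\Tr_{\psi_j}(a\eta)$ is nonzero on $Z$. After multiplying $\eta$ by the pull-back of a suitable function, we get $\delta_j(a\eta)\ne0$.

It follows that $\delta'=\sum\pm\delta_j$, with the signs of $\Theta$, is nonzero. Otherwise $Z_0$ would lie in the union of the other $Z_j$, whose length is smaller. On the other hand, $\delta'(\eta)=\delta(\Theta\eta)=0$ for all $\eta\in H^0(X,\omega(S))$. Thus $\omega(S)$ does not separate $Z(\delta')$. This is a local complete intersection of length at most $bd$ contained in $\bigcup Z_j$, and Proposition 1 provides the required curve. \qed

\medskip
To apply this theorem we must know that curves of small degree are scarce. The next two lemmas take the place of Ogg's count.

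\begin{lemma}
Let $P$ be a nef divisor and let $h=s_0/s_1$ be the quotient of two nonzero sections of $\cO(P)$. Let $\psi$ be admissible, with $\psi_*S\le qS$ as cycles and $h\circ\psi\ne h$. Then there is an effective divisor $G$ on $U$ which contains all the fixed points of $\psi$ and satisfies $S\cdot G\le(q+1)\,S\cdot P$.
\end{lemma}

\emph{Proof:} The section $s_0\otimes\psi^*s_1-s_1\otimes\psi^*s_0$ of $\cO(P)\otimes\psi^*\cO(P)$ is nonzero and vanishes at every fixed point. Its divisor has degree $S\cdot P+\psi_*S\cdot P$. \qed

\begin{lemma}
Suppose that every component of $S$ is smooth, has degree $\sigma$ and contains $n\ge1$ singular points of $S$, and that every singular point lies on $r$ components. If $\sigma\le rn$, then any effective divisor $G$ on $U$ through all the singular points has degree at least $S^2/r$.
\end{lemma}

\emph{Proof:} Write $G=G_1+G_2$, where $G_1$ is supported on $S$ and $G_2$ has no component in $S$. The degree of $G_1$ is at least $\sigma/n$ times the number of singular points on $G_1$. Each singular point on $G_2$ contributes at least $r\ge\sigma/n$ to $S\cdot G_2$. If $S$ has $w$ components, there are $wn/r$ singular points, and so $S\cdot G\ge w\sigma/r=S^2/r$. \qed

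\section{Modular surfaces modulo $p$}

Let $p$ be odd and let $N\ge3$ be prime to $p$.

Let $F$ be a real quadratic field in which $p$ is unramified. In the \emph{Hilbert case}, $U$ is a connected component of the moduli space over $k$ of principally polarized abelian surfaces with real multiplication by $\cO_F$ and full level $N$ structure. We let $X$ be a smooth projective toroidal compactification with reduced boundary $\Delta$ (\cite{Ra}). It is the reduction of the corresponding surface in characteristic $0$, which is regular (\cite{vdG}, Ch.~IV). Hence $b_1(X)=0$, and algebraically equivalent divisors on $X$ are linearly equivalent.

The Hodge class $\lambda$ is nef and big, and $K_X+\Delta\equiv2\lambda$. The divisor $S\equiv(p-1)\lambda$ of the Hasse invariant is reduced and disjoint from $\Delta$. So we are in the situation of section 1, with $\kappa=2/(p-1)$. We shall use the following facts (\cite{BaGo}, \cite{Go}).

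\begin{itemize}
\item[(H1)] $S=S_1+S_2$, where $S_1$ and $S_2$ are the divisors of the two partial Hasse invariants. These invariants are defined over $\F_{p^2}$ and do not involve the level structure. The $S_i$ are smooth and meet transversally, exactly at the superspecial points.
\item[(H2)] If $p$ is inert, every component of $S$ is a smooth rational curve containing $p^2+1$ superspecial points.
\item[(H3)] If $p=\fp_1\fp_2$ splits, $S_i$ is the locus where $A[\fp_i^\infty]$ is supersingular, and $S_i^2=0$.
\end{itemize}

Now let $F$ be an imaginary quadratic field in which $p$ is inert. In the \emph{Picard case}, $U$ is a connected component of the moduli space of principally polarized abelian threefolds with an $\cO_F$-action of signature $(2,1)$ and full level $N$ structure, as in \cite{dSG2}. We let $X$ be its smooth compactification, whose boundary $\Delta$ is a disjoint union of elliptic curves. There is a nef and big line bundle $\mathcal L$ with $K_X+\Delta\equiv3\mathcal L$. The reduced supersingular locus $S\subset U$ is the divisor of a section of $\mathcal L^{p^2-1}$ (\cite{dSG1}, \cite{dSG2}), so $\kappa=3/(p^2-1)$. In this case we always assume that $N$ exceeds a bound depending on $p$, so that the following holds (\cite{Vo}; see \cite{dSG2}, \S2.1).

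\begin{itemize}
\item[(P)] Every component of $S$ is isomorphic to the Fermat curve $C_p:x^{p+1}+y^{p+1}+z^{p+1}=0$ and contains $p^3+1$ superspecial points. These are the singular points of $S$. Each lies on $p+1$ components, and the complete local ring of $S$ there is $k[[x,y]]/(x^{p+1}+y^{p+1})$.
\end{itemize}

In both cases, let $\phi_0$ be the $p^2$-Frobenius of the moduli space, followed by multiplication of the level structure by $(-p)^{-1}$. A superspecial abelian variety of dimension at least $2$ is a power of an elliptic curve over $\F_{p^2}$ with Frobenius $-p$, and all its endomorphisms and polarizations are then defined over $\F_{p^2}$. Hence $\phi_0$ fixes every superspecial point. In particular it restricts to an admissible endomorphism of $U$.

A power $\phi=\phi_0^j$ has degree $q^2$, where $q=p^{2j}$, and satisfies $\phi_*S=qS$ and $\phi^*k(X)=k(X)^q$. A function fixed by $\phi$ is therefore a $q^i$-th power for every $i$, so it is constant.

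Let us say that a curve $D\subset X$ \emph{moves} if it is algebraically equivalent to another curve $D'$. Both are then nef.

\begin{proposition}
In the Hilbert case with $p$ inert, there is a regularizing operator of size $p^4+1$, and every curve which moves has degree at least $S^2/(2p^2+2)$.
\end{proposition}

\emph{Proof:} By (H1), $\phi_0$ preserves $S_1$ and $S_2$. Each component of $S$ contains a fixed point, through which there passes only one component of each $S_i$. So $\phi_0$ preserves every component and every node. As the components are rational, $H^1(S,\cO_S)$ is the first cohomology of the dual graph with coefficients in $k$, and $\phi_0$ acts trivially on it. By Lemma 2, $\Tr_{\phi_0}-1$ is regularizing.

For a component $C$ of $S$, adjunction gives $(K_X+S)\cdot C=-2+(p^2+1)$, whence $S\cdot C=(p-1)^2$. Thus Lemma 5 applies with $r=2$. If $D$ moves, then $D-D'$ is the divisor of a nonconstant function $h$. Lemmas 4 and 5 give $(p^2+1)\,S\cdot D\ge S^2/2$. \qed

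\medskip
When $p$ splits we use the partial Frobenius maps instead. Choose $a\ge1$ such that $\fp_i^a=(\pi_i)$ for $i=1,2$, with $\pi_1\pi_2=p^a$.

\begin{proposition}
In the Hilbert case with $p$ split, put $q=p^{2a}$. There is a regularizing operator of size $(q+1)^2$, and every curve which moves has degree at least $S^2/(2q+2)$.
\end{proposition}

\emph{Proof:} Let $A$ be an abelian surface with polarization $\mu$ and level structure $\alpha$. The $\fp_i$-part of the kernel of its $q$-Frobenius is maximal isotropic in $A[\pi_i^2]$. Let $\rho:A\to A'$ be the quotient by this subgroup and let $\mu'$ be the principal polarization with $\rho^*\mu'=\pi_i^2\mu$. Define
$$
\phi_i(A,\mu,\alpha)=(A',\mu',\rho\circ\alpha\circ\pi_i^{-1}).
$$
In either order, the composite of $\phi_1$ and $\phi_2$ is the $q$-Frobenius followed by an automorphism. So the $\phi_i$ are finite and bijective. They preserve $S_1$ and $S_2$ by (H3).

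At a point of $S_i$, the group $A[\fp_i^\infty]$ is a formal group of dimension $1$ and height $2$. Hence $\ker\rho=A[\pi_i]$, and $\rho$ may be identified with $\pi_i$. Thus $\phi_i$ is the identity on $S_i$. In particular it preserves $U$ and is admissible. By the Serre--Tate theorem, the completion of $U$ at a point is the product of the deformation spaces of the two groups $A[\fp_j^\infty]$. Up to isomorphisms, $\phi_i$ is the $q$-Frobenius on the $i$-th factor and the identity on the other. Therefore $\deg\phi_i=q$ and $\phi_{i*}S\le qS$.

Put $T_i=\Tr_{\phi_i}$ and let $\eta\in H^0(X,\omega(S))$. By Lemma 2, $T_2$ does not change the residue along $S_2$, so $(1-T_2)\eta$ has poles only along $S_1$. The operator $T_1$ preserves this property and does not change the residue along $S_1$. Hence $(1-T_1)(1-T_2)\eta$ is regular. The four terms have degrees $1$, $q$, $q$ and $q^2$, and $q^2>2q+1$, so this operator is regularizing.

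If $D$ moves, let $h$ be a function with divisor $D-D'$. It is not fixed by $\phi_1\phi_2$, so $h\circ\phi_i\ne h$ for some $i$. The divisor $G$ of Lemma 4 then contains $S_i$, and $(q+1)\,S\cdot D\ge S\cdot S_i=S^2/2$. \qed

\medskip
Picard modular surfaces need more care. The components of $S$ have positive genus, and $X$ may be irregular.

\begin{proposition}
In the Picard case there is a power $q$ of $p$, depending only on $p$, such that $X$ has a regularizing operator of size $q^6+q^4$ and every curve which moves has degree at least $S^2/\big(2q(q+1)(p+1)\big)$.
\end{proposition}

\emph{Proof:} The map $\phi_0$ permutes the $p+1$ components through each superspecial point, so its power of exponent $(p+1)!$ preserves every component. On a component, identified with $C_p$, this power is a Frobenius map followed by an automorphism. The automorphism group $\mathrm{PGU}_3(p)$ of $C_p$ is finite and its elements are defined over $\F_{p^2}$, so they commute with that Frobenius map. Put
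$$
j=(p+1)!\,|\mathrm{PGU}_3(p)|,\qquad\phi=\phi_0^j,\qquad m=p^j,\qquad q=m^2.
$$
Then $\phi$ induces the $q$-Frobenius on each component. Since $C_p$ is maximal over $\F_{p^2}$, the map $\phi^*$ is multiplication by $(-p)^j=m$ on its Jacobian.

Let $\nu:\tilde S\to S$ be the normalization and let $\cQ=\nu_*\cO_{\tilde S}/\cO_S$. There is a $\phi$-equivariant exact sequence
$$
H^0(S,\cQ)\to H^1(S,\cO_S)\to H^1(\tilde S,\cO_{\tilde S}).
$$
On the last term $\phi^*$ is multiplication by $m$, which is zero. On a branch with parameter $t$ at a singular point, $\phi^*f=f(0)+O(t^q)$. By (P), the conductor is $(t^p)$ on each branch. So $\phi^*$ sends a section of $\cQ$ to the class of its constant terms, and $(\phi^*)^2=\phi^*$ on $H^0(S,\cQ)$. It follows that $(\phi^*)^3=(\phi^*)^2$ on $H^1(S,\cO_S)$. By Lemma 2, $\Tr_{\phi^3}-\Tr_{\phi^2}$ is regularizing.

Automorphisms of the moduli space extend to its compactification, because the boundary contains no rational curve. So $\phi$ extends to $X$. We claim that $\phi^*$ is multiplication by $m$ on the Picard variety $J$ of $X$.

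The Jacobians of the components of $S$ generate the Albanese variety of $X$. Otherwise there would be a nonconstant map from $X$ to an abelian variety contracting all these components. The pull-back $H$ of an ample class would then satisfy $H\not\equiv0$, $H^2\ge0$ and $H\cdot S=0$, against the Hodge index theorem. Dually, the restriction map $J\to\mathrm{Pic}^0(\tilde S)$ has finite kernel. The image of $\phi^*-m$ is an abelian subvariety of this kernel, which proves the claim.

Now let $D$ and $D'$ be distinct algebraically equivalent curves. By the claim, the nef divisors
$$
P=\phi^*D+mD'\qquad\text{and}\qquad P'=\phi^*D'+mD
$$
are linearly equivalent. They are distinct: pull-backs by $\phi$ are divisible by $q$, so the coefficients of $D$ in $P$ and $P'$ are congruent to $0$ and $m$ modulo $q$. Thus $P-P'$ is the divisor of a nonconstant function, and $S\cdot P=(q+m)\,S\cdot D\le2q\,S\cdot D$.

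For a component $C$ of $S$, adjunction gives
$$
(K_X+S)\cdot C=(p^2-p-2)+p(p^3+1)=(p^2+2)(p^2-1),
$$
whence $S\cdot C=(p^2-1)^2\le(p+1)(p^3+1)$. So Lemmas 4 and 5 apply, with $r=p+1$, and give $2q(q+1)\,S\cdot D\ge S^2/(p+1)$. \qed

\section{The degree of irrationality}

For a surface $X$ as in section 2, define its \emph{volume} by
$$
\vol(X)=(K_X+\Delta)^2=\kappa^2S^2.
$$
Let $b$ be the size of the regularizing operator given by Proposition 6, 7 or 8, and let $\beta\le S^2$ be the lower bound given there for the degree of a moving curve. The numbers $\kappa$, $b$ and $\beta/S^2$ depend only on $p$ if $p$ is inert, and only on $p$ and $F$ if $p$ splits.

We can now state the analogue of Reider's theorem for the canonical system.

\begin{theorem}
Let $X$ be one of the surfaces of section 2.
\begin{enumerate}
\item Only finitely many curves on $X$ have degree less than $\beta$.
\item Let $Z\subset U\setminus S$ be a finite subscheme of length $d\le S^2/(18b)$. Either $\omega_X$ separates $Z$, or $Z$ meets a curve of degree less than $18(\kappa+1)b^2d$.
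\item There is a dense open subset $V\subset X$ such that $\omega_X$ separates every finite subscheme of $V$ of length at most $\beta/(18(\kappa+1)b)$.
\end{enumerate}
\end{theorem}

\emph{Proof:} A multiple of $S$ is linearly equivalent to the sum of an ample divisor $A$ and an effective divisor. With finitely many exceptions, the curves of degree less than $\beta$ therefore have bounded intersection with $A$. So they lie in finitely many algebraic equivalence classes. Since they do not move, each class contains only one of them. This proves (1).

For (2), suppose that $Z$ is not separated and let $D$ be the curve given by Theorem 3, meeting $\psi_j^{-1}(Z)$. It is contained neither in $S$ nor in $\Delta$. The closure of $\psi_j(D\cap U)$ meets $Z$, and by the projection formula its degree is at most $\psi_j^*S\cdot D\le b\,S\cdot D$.

For (3), remove from $U\setminus S$ the sets $\psi_j(D\cap U)$, where $D$ runs over the curves in (1), and apply Theorem 3. \qed

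\medskip
\emph{Remark:} Apart from the constants, the alternative in (2) cannot be avoided. On a curve $D$ of positive degree, any set of more than $\kappa\,S\cdot D+1$ points imposes dependent conditions on $|K_X|$.

\medskip
By a \emph{modular surface of level prime to $p$} we mean a quotient $Y=X/G$, where $X$ is as in section 2 and $G$ is a finite group of birational automorphisms of $X$. We put $\vol(Y)=\vol(X)/|G|$. This includes the surfaces of level one and those of types $\Gamma_0$ and $\Gamma_1$, and it removes the restrictions on the size of $N$. For a congruence subgroup of index $\mu$ in the projective Hilbert modular group, the volume is $4\mu\,\zeta_F(-1)$ (\cite{vdG}, Ch.~IV).

\begin{theorem}
Let $p$ be an odd prime. Let $F$ be a real quadratic field in which $p$ is unramified, or an imaginary quadratic field in which $p$ is inert. There is a constant $c>0$ such that every modular surface $Y$ over $k$ attached to $F$, of level prime to $p$, satisfies
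$$
\irr(Y)\ \ge\ \scg(Y)\ >\ c\cdot\vol(Y).
$$
If $p$ is inert, $c$ depends only on $p$. If moreover $F$ is real, one may take $c=1/(729p^4)$.
\end{theorem}

\emph{Proof:} The map $X\dashrightarrow Y$ is generically \'etale. Pulling back a surface $\cC\subset Y\times B$ and taking a component, we see that $\scg(X)\le|G|\,\scg(Y)$. So it is enough to treat $Y=X$.

Let $\cC\subset X\times B$ realize $d=\scg(X)$. Choose a resolution $\tilde\cC$ of $\cC$ on which the given map becomes a morphism $f:\tilde\cC\to\PP^1\times B$, and let $g:\tilde\cC\to X$ be the projection. Let $Z$ be the scheme-theoretic fibre of $f$ over a general closed point. It has length $d$. It lies in the open set where $\tilde\cC\to\cC$ is an isomorphism, $g$ is \'etale and $g$ takes values in the set $V$ of Theorem 9. As $Z$ lies over a single reduced point of $B$, the map $g$ embeds it in $V$ and identifies $\omega_X|_Z$ with $\omega_{\tilde\cC}|_Z$.

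The trace $\Tr_f$ induces a nonzero linear form on $\omega_X|_Z$. This form kills every $\eta\in H^0(X,\omega_X)$, because $\Tr_f(g^*\eta)$ is a regular $2$-form on $\PP^1\times B$ and hence is zero. So $\omega_X$ does not separate $Z$, and Theorem 9 (3) gives
$$
d>\frac{\beta}{18(\kappa+1)b}=c\cdot\vol(X),\qquad c=\frac{\beta/S^2}{18\kappa^2(\kappa+1)b}.
$$
In the inert Hilbert case, Proposition 6 gives
$$
c=\frac{(p-1)^3}{144(p+1)(p^2+1)(p^4+1)},
$$
which exceeds $1/(729p^4)$ for $p\ge3$. \qed

\medskip
\emph{Remark:} A surface of congruence level with index $\mu$ has a map of degree $\mu$ to a fixed surface $Y_1$ of level one, so $\irr(Y)\le\mu\cdot\irr(Y_1)$. For fixed $F$ and $p$, both $\irr(Y)$ and $\scg(Y)$ therefore have the exact order of magnitude $\mu$.

\medskip
\emph{Example:} The theorem also applies when the level is one and the field varies. Let $Y_D$ be the Hilbert modular surface of level one and fundamental discriminant $D$, in an odd characteristic $p$ with $(\frac Dp)=-1$. The functional equation and the inequality $\zeta_F(2)>\zeta(4)$ give $\zeta_F(-1)>D^{3/2}/360$. Hence
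$$
\irr(Y_D)\ \ge\ \scg(Y_D)\ >\ \frac{D^{3/2}}{65610\,p^4}.
$$

\medskip
\emph{Remark:} We have not treated Picard modular surfaces at split primes, where we know of no regularizing operator, nor primes dividing the level or the discriminant. Covering families which are inseparable over $X$ also escape the method, since canonical forms pull back to zero on them.

\end{document}
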